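\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sub}{\subseteq}
\newcommand{\sps}{\supseteq}
\newcommand{\set}[2]{\{\,#1:#2\,\}}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\title{Blocks, intervals, and colorings of Menger spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban's extension of the Hindman and Milliken--Taylor theorems to open covers of
Menger spaces is deduced from the classical Milliken--Taylor Theorem by a short,
elementary argument. The deduction uses no superfilters, idempotent ultrafilters, or
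topological games.

Its core is a statement about natural numbers. Every finite coloring determines a
partition of a final segment of $\N$ into intervals such that, whenever infinitely many
of the intervals are discarded, the others are covered by a monochromatic block sequence.
Menger's property, applied directly from its definition, tells us which intervals to
discard. The method also yields the versions for richer covers and higher dimensions,
and shows that the version for a single cover does not characterize Menger spaces.
\end{abstract}

\maketitle

\section{Background}

This section recalls the one coloring theorem that we use, and describes the earlier
work. A reader who knows the Milliken--Taylor Theorem needs only the notation.
The new proof occupies Sections~\ref{sec:int} and~\ref{sec:men}.

\subsection{Block sequences and the Milliken--Taylor Theorem}
Let $\N=\{1,2,\dots\}$. All intervals are intervals of natural numbers.
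A \emph{block} is a nonempty finite subset of $\N$. For blocks $G$ and $H$, the notation
$G<H$ means that $\max G<\min H$. A \emph{block sequence} is a finite or infinite
sequence of blocks $F_1<F_2<\cdots$. Given sets $A_1,A_2,\dots$ and a block $H$, we write
\[
A_H:=\bigcup_{n\in H}A_n.
\]

\begin{defn}
A \emph{block coloring} assigns one of finitely many colors to each pair $(G,H)$ of
blocks with $G<H$. A block sequence $F_1<F_2<\cdots$ is \emph{monochromatic} if it is
infinite and the color of $(F_G,F_H)$ is the same for all blocks $G<H$.
\end{defn}

The following theorem is the two-dimensional form of Hindman's Theorem~\cite{Hindman}.

\begin{thm}[Milliken--Taylor \cite{Milliken,Taylor}]\label{thm:MT}
For each block coloring and each infinite block sequence $B_1<B_2<\cdots$, there is a
monochromatic block sequence whose terms are unions of blocks $B_i$.
\end{thm}

We include the standard proof, by the method of Galvin and Glazer (see~\cite{HS}).
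Nothing in it is needed later.

\begin{proof}
By giving $(G,H)$ the color of $(B_G,B_H)$, we may assume that $B_i=\{i\}$ for all $i$.
The ultrafilters on the set of blocks form a compact Hausdorff right topological
semigroup, where $A\in p+q$ means that $\set{G}{\set{H}{G\cup H\in A}\in q}\in p$.
Those containing $\set{H}{\min H>k}$ for all $k$ form a nonempty closed subsemigroup.
By the Ellis--Numakura Lemma~\cite[Theorem~2.5]{HS}, every such subsemigroup has an
element $e$ with $e+e=e$.

As $e$ is an ultrafilter, there are a color, say green, and a set $D_1\in e$ such that
$C(G):=\set{H>G}{(G,H)\text{ is green}}$ is in $e$ for all $G\in D_1$.
Given $D_n\in e=e+e$, pick $F_n\in D_n$ with $\set{H}{F_n\cup H\in D_n}\in e$, and let
\[
D_{n+1}:=\set{H\in D_n}{F_n\cup H\in D_n}\cap
\bigcap\set{C(G)}{G\in D_1,\ \max G\le\max F_n}\in e.
\]
Then $F_1<F_2<\cdots$, and $F_H\in D_{\min H}$ by induction on $|H|$.
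For $G<H$, it follows that $F_G\in D_1$ and $F_H\in D_{\max G+1}\sub C(F_G)$.
\end{proof}

\subsection{Colorings of open covers}
Suppose that the natural numbers index an open cover of a Menger space.
Tsaban~\cite[Theorem~4.6]{Tsaban} proved that, under natural hypotheses on the cover,
the monochromatic blocks can be chosen so that they still cover the space.
The full statement is Theorem~\ref{thm:main} below.

His proof develops a theory of idempotent filters and superfilters, in order to find an
idempotent ultrafilter whose members contain ascending covers. It then turns the
Galvin--Glazer construction into a strategy in an infinite game, and defeats this strategy
by means of theorems of Hurewicz~\cite{Hurewicz} and Scheepers~\cite{OpPar}.
Szewczak and Tsaban~\cite{ST} later simplified the proofs of these game theorems.
Szewczak~\cite{Szewczak} obtained a broad generalization of Tsaban's theorem, which again
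rests on a specially chosen idempotent and on a game.

In both~\cite{Tsaban} and~\cite{Szewczak}, the proof of Theorem~\ref{thm:MT} is carried
out inside the game. We use only the \emph{statement} of Theorem~\ref{thm:MT}, which is
itself a special case of Tsaban's theorem~\cite[Example~4.7]{Tsaban}. The argument then
splits into a part with no topology (Theorem~\ref{thm:int}) and a part with no coloring
(Lemma~\ref{lem:thin}). Neither the special idempotent nor the game is needed.

\section{Long blocks and an interval partition theorem}\label{sec:int}

Fix a block coloring. We write $s\cat F$ for the finite sequence $s$ followed by the
block $F$.

\begin{defn}
Let $h\colon\N\to\N$. A block is \emph{$h$-long} if it contains the interval $[k,k+h(k)]$
for some $k$. A finite block sequence is \emph{good} if, for every function $h$, it can
be completed to a monochromatic block sequence by appending $h$-long blocks.
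\end{defn}

The empty sequence is good: apply Theorem~\ref{thm:MT} to a sequence of $h$-long blocks.

The next lemma is a pruning argument, of the kind used to find superperfect or Laver
trees inside large closed subsets of the Baire space~\cite{Kechris,GRSS}.

\begin{lem}\label{lem:stretch}
For each good sequence $s$ there is a number $k(s)$ such that, for every $t\ge k(s)$,
there is a block $F\sps[k(s),t]$ for which $s\cat F$ is good.
\end{lem}

\begin{proof}
Otherwise, every $k$ fails for some $t=g(k)$, and then there is no $g$-long block $F$
for which $s\cat F$ is good. For each finite block sequence $u$ that is not good, fix a
function $h_u$ witnessing this. Only finitely many block sequences have all their blocks
below a given number, so we may define
\[
h(k):=\max\bigl(\{g(k)\}\cup
\set{h_u(k)}{u\text{ is not good, and its blocks lie below }k}\bigr).
\]
Complete $s$ to a monochromatic sequence by $h$-long blocks $F<H_1<H_2<\cdots$.
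The block $F$ is $g$-long, so $u:=s\cat F$ is not good. Each block $H_n$ contains an
interval $[k,k+h(k)]$, necessarily with $k>\max F$, and is therefore $h_u$-long.
This contradicts the choice of $h_u$.
\end{proof}

\begin{thm}\label{thm:int}
For each block coloring, there is a partition of a final segment of $\N$ into finite
intervals $J_1<J_2<\cdots$ with the following property. For all integers
$0=r_0<r_1<r_2<\cdots$, there is a monochromatic block sequence $E_1<E_2<\cdots$ such that
\[
J_i\sub E_n\quad\text{whenever}\quad r_{n-1}<i<r_n.
\]
\end{thm}

\begin{proof}
We define numbers $t_1<t_2<\cdots$ and finite sets $S_1\sub S_2\sub\cdots$ of good
sequences. The set $S_1$ consists of the empty sequence. Given $S_i$, choose $t_i$ greater
than the earlier numbers $t_j$ and than $k(s)$ for all $s\in S_i$. For each $s\in S_i$,
Lemma~\ref{lem:stretch} provides a block $F(s,i)\sps[k(s),t_i]$ such that
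$s\cat F(s,i)$ is good. Add these sequences to $S_i$ to form $S_{i+1}$.
Let $J_i:=[t_i,t_{i+1})$.

Given the numbers $r_n$, let $s_0$ be the empty sequence, and define
\[
E_n:=F(s_{n-1},r_n),\qquad s_n:=s_{n-1}\cat E_n.
\]
This makes sense since, by induction, $s_{n-1}\in S_{r_{n-1}+1}\sub S_{r_n}$.
For the same reason, $k(s_{n-1})<t_{r_{n-1}+1}$. Thus, $E_n$ contains the interval
$[t_{r_{n-1}+1},t_{r_n}]$, and hence the required intervals $J_i$.

Every initial segment $s_n$ of the sequence $E_1<E_2<\cdots$ is good, so it extends to a
monochromatic sequence. Any two pairs $(E_G,E_H)$ and $(E_{G'},E_{H'})$ are formed from a
single initial segment, and therefore have the same color.
\end{proof}

\begin{exam}
Discarding infinitely many intervals is unavoidable. Color $(G,H)$ according to whether
$\min H=\max G+1$. In a block sequence, the first and third blocks are never adjacent.
Thus, a monochromatic sequence has a gap after each of its blocks.
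\end{exam}

\section{Menger spaces}\label{sec:men}

A topological space $X$ is \emph{Menger} if, given a sequence of countable open covers,
one can select finitely many sets from each cover so that the selected sets together
cover $X$. As in~\cite{Tsaban}, only countable covers are considered, and no separation
axiom is assumed. A cover is \emph{point-infinite} if each point belongs to infinitely
many of its members.

\begin{defn}
Let $U_1,U_2,\dots$ be subsets of $X$, not necessarily distinct. A set $I\sub\N$ is
\emph{large} for this sequence if each point of $X$ belongs to $U_m$ for infinitely many
$m\in I$.
\end{defn}

Our only use of Menger's property is the following variant of an observation of
Scheepers~\cite[Corollary~5]{coc1}. Covering by intersections of many sets is a familiar
device, used for example by Pawlikowski~\cite{Pawlikowski}.

\begin{lem}\label{lem:thin}
Let $U_1,U_2,\dots$ be open sets in a Menger space $X$, and let $I_1\sps I_2\sps\cdots$ be
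large sets. There is a large set $I$ such that $\N\setminus I$ is infinite and
$I\setminus I_n$ is finite for all $n$.
\end{lem}

\begin{proof}
For each $n$, the sets $\bigcap_{m\in K}U_m$, for $K\sub I_n$ with $|K|=2n$, form a
countable open cover of $X$. Split this sequence of covers into infinitely many infinite
subsequences, and apply Menger's property to each of them. Collecting the indices used in
the $n$-th cover, we obtain finite sets $K_n\sub I_n$ such that, for each point $x$,
\[
|\set{m\in K_n}{x\in U_m}|\ge 2n\quad\text{for infinitely many }n.
\]
Choose numbers $r_1<r_2<\cdots$, with $r_n$ above all elements of $K_n$, and let
\[
I:=\Bigl(\bigcup_n K_n\Bigr)\setminus\{r_1,r_2,\dots\}.
\]
Fewer than $n$ elements were removed from $K_n$, so $I$ is large.
Finally, $I\setminus I_n\sub K_1\cup\dots\cup K_{n-1}$.
\end{proof}

We can now prove Tsaban's theorem, including its clause on the order of the blocks.
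Here $[\tau]^2$ is the set of two-element subsets of $\tau$.

\begin{thm}[{Tsaban \cite[Theorem~4.6]{Tsaban}}]\label{thm:main}
Suppose that $\cU_1\sps\cU_2\sps\cdots$ are countable point-infinite open covers of a
Menger space $(X,\tau)$, none of which has a finite subcover. List $\cU_1$ without
repetitions as $U_1,U_2,\dots$, and let $\chi$ be a finite coloring of $\tau$ and
$[\tau]^2$. Then there are blocks $F_1<F_2<\cdots$ such that the (nonempty, finite, and
pairwise disjoint) families $\cF_n:=\set{U_m}{m\in F_n}$ satisfy $\cF_n\sub\cU_n$, and their
unions $V_n:=\bigcup\cF_n$ satisfy:
\begin{enumerate}
\item $\{V_1,V_2,\dots\}$ is a point-infinite cover of $X$.
\item $V_G\neq V_H$ for all blocks $G<H$.
\item The color $\chi(V_G)$ is the same for all blocks $G$.
\item The color $\chi(\{V_G,V_H\})$ is the same for all blocks $G<H$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:thin} with $I_n:=\set{m}{U_m\in\cU_n}$. Keep only the sets $U_m$ with
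$m\in I$, and renumber them in the same order. Now $\N$ is large for $U_1,U_2,\dots$, and
there are numbers $j_1<j_2<\cdots$ such that $U_m\in\cU_n$ for all $m\ge j_n$.

Define a block coloring by
\[
(G,H)\longmapsto
\begin{cases}
\bigl(\chi(U_G),\chi(\{U_G,U_H\})\bigr) & \text{if }U_G\ne U_H,\\
\text{black} & \text{if }U_G=U_H,
\end{cases}
\]
and let $J_1<J_2<\cdots$ be the intervals given by Theorem~\ref{thm:int}. They are finite
and cover a final segment of $\N$, so $\N$ is also large for the sequence
$U_{J_1},U_{J_2},\dots$. By Lemma~\ref{lem:thin}, with all $I_n=\N$, there are numbers
$r_1<r_2<\cdots$ such that
\begin{equation}\label{eq:r}
\N\setminus\{r_1,r_2,\dots\}\text{ is large for }U_{J_1},U_{J_2},\dots.\tag{$*$}
\end{equation}
Let $E_1<E_2<\cdots$ be the monochromatic sequence that Theorem~\ref{thm:int} provides for
these numbers. By~\eqref{eq:r}, the set $\bigcup_nE_n$ is large for $U_1,U_2,\dots$.

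Merge consecutive blocks, setting $F_n:=E_{[j_n,j_{n+1})}$. The sequence $F_1<F_2<\cdots$ is
monochromatic, and $\cF_n\sub\cU_n$ because $\min F_n\ge j_n$. Only finitely many elements
of $\bigcup_nE_n$ were lost, so each point of $X$ belongs to $V_n$ for infinitely many $n$.

If the color of the sequence were black, all sets $V_n$ would be equal, and $\cF_1$ would
be a finite subcover of $\cU_1$. Thus, the color is not black, and this gives (2), (3),
and~(4). By~(2), the sets $V_n$ are distinct, and (1) follows.
\end{proof}

\section{Richer covers}

A more careful choice of the numbers $r_n$ gives Tsaban's companion theorem.
Following~\cite{Tsaban}, call a family $\cB$ of open covers of $(X,\tau)$ \emph{regular} if:
\begin{enumerate}
\item[(R1)] When a member of $\cB$ is a union of two families, one of them is in $\cB$.
\item[(R2)] If $\cU\in\cB$, and a finite-to-one map $f\colon\cU\to\tau\setminus\{X\}$
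sends each set to a superset, then $f[\cU]\in\cB$.
\end{enumerate}
The open $\omega$-covers and the open point-cofinite covers form regular families.
The property $\mathsf{U}_{\mathrm{fin}}(\mathrm{O},\cB)$ says that, given a sequence of
countable open covers without finite subcovers, one can take a finite union from each cover
so that these unions form a member of $\cB$.

\begin{thm}[{Tsaban \cite[Theorem~5.6]{Tsaban}}]
Suppose that $\cB$ is regular and $X$ satisfies
$\mathsf{U}_{\mathrm{fin}}(\mathrm{O},\cB)$. Then $X$ is Menger, and in
Theorem~\ref{thm:main} we may also require that $\{V_1,V_2,\dots\}\in\cB$.
\end{thm}

The splitting by parity below comes from the proof of~\cite[Theorem~5.5]{Tsaban}.

\begin{proof}
The space is Menger since the members of $\cB$ are covers. Follow the proof of
Theorem~\ref{thm:main} until the intervals $J_i$ are defined. For each $a\in\N$, the sets
$\bigcup_{a<i<b}U_{J_i}$, for $b>a$, form an increasing cover with no finite subcover.
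Thus, there are numbers $g(a)>a$ such that the sets $W_a:=\bigcup_{a<i<g(a)}U_{J_i}$ form a
member of $\cB$.

Choose $1=c_1<c_2<\cdots$ such that $g(a)\le c_{j+2}$ whenever $a<c_{j+1}$. By (R1), we have
$\set{W_a}{a\in A}\in\cB$, where $A$ is the union of the intervals $[c_j,c_{j+1})$ over all
$j$ of one parity. Let $r_1<r_2<\cdots$ list the numbers $c_j$ with $j$ of that parity.
For each $a\in A$, there is then $n$ with $r_{n-1}\le a<g(a)\le r_n$.

Finitely many sets $W_a$ cannot cover $X$. By (R1), it follows that
$\set{W_a}{a\in A'}\in\cB$ for every cofinite subset $A'$ of $A$. In particular, each point
lies in $W_a$ for arbitrarily large $a\in A$, so \eqref{eq:r} holds.
Finish the proof of Theorem~\ref{thm:main} with these numbers $r_n$.

We have $W_a\sub U_{E_n}$ for $a\in A\cap[r_{n-1},r_n)$. Hence, there is a finite-to-one map
$a\mapsto n(a)$, defined on a cofinite subset $A'$ of $A$, with $W_a\sub V_{n(a)}$.
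The sets $V_n$ are distinct proper subsets of $X$. Choosing one index $a$ for each member of
$\set{W_a}{a\in A'}$ and applying (R2), we see that some subfamily of $\{V_1,V_2,\dots\}$ is
in $\cB$. This subfamily has no finite subcover, so it is infinite and, by (R1),
point-infinite. Pass to the corresponding subsequence. Since the covers $\cU_n$ descend, the
other requirements are preserved.
\end{proof}

\section{Comments}

\subsection{Higher dimensions}
Theorem~\ref{thm:MT} also holds for colorings of $d$-tuples of blocks
$H_1<\dots<H_d$~\cite{Milliken,Taylor}, and the proofs in Section~\ref{sec:int} do not
depend on the dimension. Given a finite coloring of $[\tau]^d$, with $d\ge2$, give each
$d$-tuple the color of $\{U_{H_1},\dots,U_{H_d}\}$ if these sets are distinct. Otherwise,
color it by a pair $i<j$ with $U_{H_i}=U_{H_j}$. In the proof of Theorem~\ref{thm:main},
a color of the second kind would force $V_n=V_i$ for all $n\ge j$, and thus $V_i=X$, which
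is impossible. This proves~\cite[Theorem~7.2]{Tsaban}.

\subsection{Baire category}
Fix a block coloring, and let $\cD$ be the family of subsets of $\N$ that are contained,
up to a finite set, in the union of a monochromatic block sequence. A generic subset of
$\N$ misses infinitely many intervals $J_i$, so $\cD$ is comeager by Theorem~\ref{thm:int}.
This has a second explanation. Theorem~\ref{thm:MT} shows that $\cD$ is groupwise dense,
and hence nonmeager by Talagrand's criterion (\cite{Talagrand}, \cite[Theorem~1]{Blass}).
Being analytic and invariant under finite changes, $\cD$ is comeager by the topological
zero--one law.

\subsection{A single cover}
Tsaban asks whether the case $\cU_1=\cU_2=\cdots$ of Theorem~\ref{thm:main} characterizes
Menger's property~\cite[Section~7.3]{Tsaban}. It does not. In that case the first application
of Lemma~\ref{lem:thin} is superfluous, and our proof uses only the following property of
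$X$: whenever $\N$ is large for a sequence of open sets $W_1,W_2,\dots$, so is some set with
infinite complement.

Let $X=\N^\N$, with the topology generated by the sets $O^n_m:=\set{f}{f(n)\le m}$.
The covers $\set{O^n_m}{m\in\N}$ show that $X$ is not Menger. Suppose that $\N$ is large for
open sets $W_1,W_2,\dots$. Open sets are closed downward. Thus, if $f$ were in $W_i$ for only
finitely many even $i$, and $g$ for only finitely many odd $i$, then $\max(f,g)$ would be in
$W_i$ for only finitely many $i$. It follows that the even numbers or the odd numbers form a
large set.

This space is $T_0$ but not $T_1$. There is also a metrizable example if the dominating number
$\mathfrak{d}$ is smaller than $2^{\aleph_0}$. Indeed, fix an almost disjoint family of
$2^{\aleph_0}$ infinite subsets of $\N$. For each point $x$, the infinite set
$\set{i}{x\in W_i}$ is almost contained in at most one member of the family. If
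$|X|<2^{\aleph_0}$, some member therefore has a large complement. This applies to a
dominating subset of the Baire space of cardinality $\mathfrak{d}$, and such a set is not
Menger. We do not know whether a metrizable example exists in ZFC.

\end{document}
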